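# A star-shaped proof that sophisticated students can gain from others' sophistication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonczarowski, Yin and Zhang proved that in a large random two-district school-choice market, linearly many sophisticated students each strictly gain when a distinct sincere student becomes sophisticated. We give a shorter proof, at full strength, using one student and one rival at each of her top three schools. Adding one student to this pattern shows that linearly many sophisticated students strictly prefer Deferred Acceptance to the Boston mechanism. This disproves a conjecture of the same authors for every fixed list length k ≥ 3.

## 1. Known results and what is new

Pathak and Sönmez [3] studied a single district that uses the Boston mechanism. They showed that, in the Pareto-dominant equilibrium, sophisticated students weakly lose when a sincere student becomes sophisticated. Gonczarowski, Yin and Zhang showed that with two districts the opposite is common. Their model is recalled in Section 2.

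> **Theorem** ([2, Theorem 3.1]). For every p ∈ (0,1) there is τ > 0 such that the following holds for all large n. Consider the uniform (n;3) model with category-probability lower bound p, in which one district uses the Boston mechanism and the other an arbitrary mechanism. There is a set of sophisticated students, of expected size at least τn, each of whom strictly prefers that a distinct sincere student become sophisticated, and weakly prefers that all other sincere students become sophisticated.

Here "prefers" compares every equilibrium after the change with every equilibrium before it. The proof in [2] is the only one I know. It gives τ = p⁴/(2¹⁰e¹⁵), and the authors note that it extends to every fixed k ≥ 3.

I keep two ideas from that proof. One is the economic effect: the Boston mechanism can drive a sincere student into the other district. The other is to count a local pattern by linearity of expectation, a method also used by Babaioff, Gonczarowski and Romm [1].

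What is new is a pattern that removes much of the verification.

- **No fallback schools.** The pattern in [2] has five schools and two students whose district choices interact. Ours has three schools and only one student who can choose a district. The beneficiary gets one particular school or nothing.
- **Only one sincere student.** In [2], the weak-preference clause requires revisiting the game when two auxiliary sincere students become sophisticated. Here there are no such students.
- **A symmetric count.** In [2], five successive conditions on the lists are tracked for each quartet of students. Here there is one condition on the lists, and it is the same at all three schools.

Section 3 contains the whole proof, which uses no outside result. Section 4 is a separate application.

## 2. The model

In the *uniform (n;k) model* of [2] there are n students, n schools with one seat each, and two districts L and R. All of the following are drawn independently.

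- Each school is placed in L or R by a fair coin, and has a uniformly random priority order over the students.
- Each student has a uniformly random ordered list of k *acceptable* schools. She prefers being unassigned to any other school.
- Each student has one of eight *categories*, each of probability at least p. She is sincere or sophisticated, is constrained or unconstrained, and lives in L or R.

Each student enrolls in one district and submits a *report*, which is a ranking of some schools there. A constrained student must enroll where she lives, while an unconstrained student chooses her district strategically. A sincere student reports her true list restricted to the district in which she enrolls. A sophisticated student chooses her report strategically, except that she reports truthfully under Deferred Acceptance.

*Equilibrium* means Nash equilibrium of this game. In [2], indifferent students enroll at home. Our arguments hold with or without that rule.

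In round t of the *Boston mechanism* (BM), each unassigned student applies to the t-th school of her report. Each vacant school permanently admits its highest-priority applicant. So a student who ranks a school first gets it unless a higher-priority student also ranks it first.

In *Deferred Acceptance* (DA), students also apply down their reports, but admissions are tentative. Each school holds its highest-priority applicant so far and rejects the rest.

We use two conventions on which the proof in [2] also relies.

**(A)** Nobody reports a school she finds unacceptable. This is stated in the footnote to the example in [2, §3.1]. Remark 1 removes it for BM, and it is automatic for DA.

**(B)** An "arbitrary mechanism" assigns students only to schools they report. It gives school s to a student who reports only s, unless a student with higher priority at s also reports s. This is the priority requirement of [2, §2.1.1], applied to one-school reports. BM and DA both satisfy it. Some such rule is needed, since the example in [2] fails if the other district admits nobody.

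## 3. The proof

**Theorem 1.** Fix k ≥ 3, p ∈ (0,1) and

$$0<\tau<\frac{p^4}{2^{2k+2}\,e^{3k}}.$$

Let R use BM and let L use an arbitrary mechanism. For all large n, there is a family of disjoint pairs (Z, a), of expected size at least τn, in which Z is sophisticated, a is sincere, and the following holds. If any set T of sincere students is made sophisticated, then in every equilibrium

- Z gets her first choice if a ∈ T;
- Z is unassigned if a ∉ T.

This contains the theorem of [2]. Comparing T = {a} with T = ∅ gives the strict preference, and comparing any other T with ∅ gives the weak preference.

**Proof.** Let a be a student whose top three schools are x ≻ y ≻ z. Call a a *hub* if the following hold.

1. **Lists.** Each of x, y, z is acceptable to exactly one other student, and is that student's first choice. Call these three students X, Y, Z.
2. **Locations.** School z is in L. Every other school acceptable to a or Z is in R.
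3. **Priorities.** Student a is below X at x, above Y at y, and above Z at z.
4. **Categories.** Student a is sincere and unconstrained. Students X, Y, Z are sophisticated and constrained, and live in R, R, L respectively.

*Each hub gives a pair.* Fix T and an equilibrium. Say that a student can *secure* a school if some strategy gets her that school against the others' equilibrium play. She must then get that school or a better one. The only sincere student among the four is a, so all that matters about T is whether it contains a.

In either case X can secure her first choice x by ranking it first, so X gets x.

- Suppose a ∉ T. Her report in R would begin with x, so Y can secure y in round 1, and gets it. The best school left for a is z, which she can secure by enrolling in L. So a gets z. Student Z has no other acceptable school in L, and is unassigned.
- Suppose a ∈ T. The best school left for a is y, which she can secure by ranking it first. So a gets y, and in particular enrolls in R. Then Z can secure z, and gets it.

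Different hubs give disjoint pairs, because a is the only other student who finds Z's first choice acceptable.

*Hubs are common.* Fix a and her list. There are (n−1)(n−2)(n−3) mutually exclusive choices of (X, Y, Z). For each choice, their first choices are x, y, z with probability n⁻³.

Draw the remaining entries of all the lists one at a time. There are fewer than kn of them. Given the earlier draws, each is uniform on more than n−k schools, so it avoids x, y, z with probability at least 1 − 3/(n−k). Hence, for n > k+3,

$$\Pr[\text{condition 1}]\ \ge\ \frac{(n-1)(n-2)(n-3)}{n^3}\left(1-\frac{3}{n-k}\right)^{kn}\ \longrightarrow\ e^{-3k}.$$

Given the lists, conditions 2–4 concern at most 2k−1 locations, one priority comparison at each of three schools, and four categories. These are independent, so they all hold with probability at least $2^{-(2k+2)}p^4$.

Thus, for large n, each student is a hub with probability at least τ. The expected number of hubs is at least τn. ∎

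**Remark 1 (reports of unacceptable schools).** The theorem remains true if sophisticated students may report unacceptable schools in a BM district. In equilibrium nobody is assigned such a school, since she would switch to the empty report.

Suppose that student i could not secure a BM school s by ranking it first. Then, in the equilibrium itself, s goes in round 1 to a student with higher priority than i. That student ranks s first and finds it acceptable. At each use of "secure" in the proof, no such student exists. So every step stands.

## 4. One more student: preferring DA is also common

Theorem 4.1 of [2] concerns sophisticated students who strictly prefer that the district containing their entire list use DA rather than BM. It bounds their expected number below by a positive constant. It is stated for k = 2, with the remark that the proof works for every fixed k ≥ 2.

In [2, §7] the authors conjecture that this constant order is tight. Their construction needs a cycle in the preference lists, and short cycles are rare. Extending our star by one student avoids the cycle.

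**Theorem 2.** Fix k ≥ 3, p ∈ (0,1) and

$$0<\tau<\frac{p^5}{2^{3k+2}\,e^{4k}}.$$

For all large n, there is a set of sophisticated students W, of expected size at least τn, whose acceptable schools all lie in R and who have the following property. Whatever mechanism L uses, W gets her first choice in every equilibrium if R uses DA, and in no equilibrium if R uses BM.

**Proof.** Keep conditions 1–4, except that Z is now unconstrained. Let w be Z's second choice, and add two conditions.

5. School w is acceptable to exactly one other student W, and is her first choice.
6. Student W is sophisticated, lives in R, finds only schools in R acceptable, and is below Z at w.

By condition 1, w is none of x, y, z. So W is none of a, X, Y, Z, and she does not find z acceptable. In particular, the location requirements are consistent.

*Suppose R uses BM.* Exactly as in the case a ∉ T above, X gets x, Y gets y, and a gets z. The best school left for Z is w, which she can secure by ranking it first in R. So Z gets w, and W does not.

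*Suppose R uses DA.* DA never rejects a student from a school at which she has the highest priority among those who report it. So X gets x. By enrolling in R, student a is rejected by x and then held by y, so she gets y in equilibrium. Then Z can secure z, and gets it by enrolling in L. Now W has no rival for w, and gets it.

*The count.* Fix a and her list. There are (n−1)(n−2)(n−3)(n−4) mutually exclusive choices of (X, Y, Z, W). For each choice, draw the other lists in the following order.

- With probability (1/n)·(n−k)/(n−1), the list of Z starts with z, followed by a school w outside a's list.
- With probability n⁻³, the first choices of X, Y, W are x, y, w.
- Each remaining entry avoids x, y, z, w with conditional probability at least 1 − 4/(n−k).

So conditions 1 and 5 hold with probability at least $e^{-4k}-o(1)$. Given the lists, the other conditions concern at most 3k−2 locations, one priority comparison at each of four schools, and five categories. They hold with probability at least $2^{-(3k+2)}p^5$.

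Finally, W's first choice identifies Z, and Z's first choice identifies a. So different students a give different students W, and summing over a proves the theorem. ∎

The conjecture is therefore false for every fixed k ≥ 3. Theorem 2 does not address k = 2.

## References

[1] M. Babaioff, Y. A. Gonczarowski and A. Romm. *Playing on a Level Field: Sincere and Sophisticated Players in the Boston Mechanism with a Coarse Priority Structure.* arXiv:1810.06229.

[2] Y. A. Gonczarowski, M. Yin and S. Zhang. *Multi-District School Choice: Playing on Several Fields.* arXiv:2403.04530. A conference version appears in the Proceedings of the AAAI Conference on Artificial Intelligence. All numbering and comparisons above refer to the arXiv version.

[3] P. A. Pathak and T. Sönmez. *Leveling the Playing Field: Sincere and Sophisticated Players in the Boston Mechanism.* American Economic Review 98(4), 1636–1652, 2008.
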